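\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[Height estimates and ellipsoids]
{Surfaces of constant anisotropic mean curvature: failure of Meeks' height estimate and a characterization of ellipsoids}
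\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study embedded surfaces in $\R^3$ of nonzero constant anisotropic mean curvature, for an arbitrary smooth elliptic integrand $F$ with Wulff shape $W$. Our first result is a gluing theorem that needs no symmetry: a balanced tree of tangent translates of $W$, whose branches move apart, can be perturbed to a properly embedded surface of constant anisotropic mean curvature.

We use it to show that, unless $W-W$ is an ellipsoid, there is such a surface with genus zero and three ends that lies in a pointed convex cone and in no slab. Plane sections of this surface cut off compact pieces of arbitrarily large height. Hence, for even $F$, Meeks' height estimate and his slab theorem for three-ended surfaces each hold if and only if $W$ is an ellipsoid.
\end{abstract}

\maketitle

\section{Introduction and main results}

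The structure theory of embedded constant mean curvature surfaces rests on a height estimate. The model case is that of surfaces in $\R^3$ with the mean curvature of the unit sphere. Combining Alexandrov's reflection method \cite{A1962} with Serrin's estimate for graphs \cite{S1969}, Meeks \cite{M1988} proved the following two statements.
\begin{enumerate}
\item[(H)] A compact embedded surface whose boundary lies in a plane, and which lies on one side of that plane, stays within a universal distance of it.
\item[(S)] A properly embedded surface of finite topology with three ends lies in a slab.
\end{enumerate}
Korevaar--Kusner--Solomon \cite{KKS1989} went on to show that annular ends are asymptotic to Delaunay surfaces. Many examples were constructed by Kapouleas \cite{K1990}, Mazzeo--Pacard \cite{MP2001} and Breiner--Kapouleas \cite{BK2014}.

If area is replaced by an anisotropic energy $\int_\Sigma F(N)\,dA$, reflections no longer preserve the equation. For closed surfaces this turns out not to matter: the Wulff shape is the only stable one \cite{P1998}, the only embedded one \cite{HLMG2009}, and the only one of genus zero \cite{KP2010}. Much less is known about noncompact surfaces. Koiso--Palmer \cite{KP2005,KP2008} found analogues of the Delaunay surfaces for special Wulff shapes. The work closest to ours is that of G\'alvez--Mira--Tassi \cite{GMT2023}. They prove height estimates for \emph{graphs} for every elliptic $F$. They pass from graphs to embedded surfaces when the Wulff shape has planes of reflection symmetry, and with three such planes they extend Meeks' theorem on one-ended surfaces. This leaves open whether (H) and (S) hold without symmetry.

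Here we answer this question for every even integrand. Throughout, $F:\R^3\to[0,\infty)$ is positively homogeneous of degree one, is smooth and positive away from $0$, and satisfies
\begin{equation}\label{eq:elliptic}
 A(n):=D^2F(n)|_{n^\perp}>0\qquad\text{for all }n\in\Sph .
\end{equation}
Let $W$ be the convex body with support function $F$. The point of $\partial W$ with outer normal $n$ is $\xi(n):=DF(n)$. A surface with unit normal $N$ has anisotropic mean curvature
$$
 H_F:=\tr d(\xi\circ N).
$$
Thus $H_F=2$ on $\partial W$, and we normalize the constant to be $2$.

Let $\|\cdot\|$ be the norm whose unit ball is $B:=W-W$. When $F$ is even, $B=2W$. For $x\in\partial B$ we write $\nu(x)$ for the outer unit normal, so that $x=\xi(\nu(x))-\xi(-\nu(x))$. The translates $W$ and $x+W$ are disjoint if $\|x\|>1$, and they touch at $\xi(\nu(x))$ if $\|x\|=1$.

A \emph{balanced configuration} is a locally finite tree $T$ with at least one edge, with a point $c_v\in\R^3$ for each vertex and a weight $\tau_{vv'}=\tau_{v'v}>0$ for each edge, subject to three conditions.
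\begin{enumerate}
\item[(T1)] Adjacent vertices satisfy $\|c_{v'}-c_v\|=1$. With $\nu_{vv'}:=\nu(c_{v'}-c_v)$,
$$\sum_{v'\sim v}\tau_{vv'}\nu_{vv'}=0\qquad\text{at every vertex }v.$$
\item[(T2)] For some $\vartheta>0$, one has $\|c_{v'}-c_v\|\ge1+\vartheta\dist_T(v,v')$ whenever $\dist_T(v,v')\ge2$.
\item[(T3)] The pairs $(\nu_{vv'},\tau_{vv'})$ take only finitely many values.
\end{enumerate}
Our first result turns such a configuration into a surface.

\begin{thm}\label{thm:gluing}
Given a balanced configuration, for every small $\eps>0$ there is a smooth, connected, properly embedded surface $\Sigma_\eps$ with $H_F=2$, diffeomorphic to the boundary of a tubular neighborhood of $T$. Moreover, there are points $\tilde c_v$ with
\begin{equation}\label{eq:drift}
 |(\tilde c_{v'}-\tilde c_v)-(c_{v'}-c_v)|\le C\eps^{3/4}\qquad\text{for }v\sim v',
\end{equation}
such that the Hausdorff distance between $\Sigma_\eps$ and $\bigcup_v(\tilde c_v+\partial W)$ tends to $0$ as $\eps\to0$.
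\end{thm}

Our second result gives a condition on a single plane under which the height estimate over that plane fails.

\begin{thm}\label{thm:main}
Let $\ell\ne0$ be a linear functional whose kernel $E$ is not the range of a projection of norm one in $(\R^3,\|\cdot\|)$. Then there is a properly embedded surface $\Sigma$ with $H_F=2$, diffeomorphic to a sphere with three punctures, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell(x)\ge c|x|-C$ on $\Sigma$, for some $c,C>0$;
\item $\Sigma$ lies in no slab;
\item $\Sigma$ contains compact connected pieces of arbitrarily large height, each having its boundary in a plane parallel to $E$ and lying on one side of that plane.
\end{enumerate}
\end{thm}

The Blaschke--Kakutani theorem \cite{K1939} states that a norm on $\R^3$ is Euclidean if every plane through the origin is the range of a projection of norm one. It leads to the following characterization.

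\begin{cor}\label{cor:ellipsoid}
If $F$ is even, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W$ is an ellipsoid.
\item The height estimate \textup{(H)} holds for surfaces with $H_F=2$.
\item The slab theorem \textup{(S)} holds for surfaces with $H_F=2$.
\item No connected, noncompact, properly embedded surface with $H_F=2$ lies in a closed convex cone that contains no line.
\end{enumerate}
For general $F$, each of \textup{(ii)}--\textup{(iv)} implies that $W-W$ is an ellipsoid.
\end{cor}

\begin{rem}
For non-even $F$, our argument does not decide the case in which $W-W$ is an ellipsoid and $W$ is not. We also make no claim that the ends of $\Sigma$ are asymptotically periodic.
\end{rem}

\subsection{Main ideas}

A small neck between two tangent Wulff shapes exerts a force along their common normal $\nu$. The vector between their centers, however, is $\xi(\nu)-\xi(-\nu)$. Three forces in equilibrium are coplanar, but the three corresponding vectors need not be. A Wulff shape can therefore be held in balance by three straight chains that all run into the same open half-space. The same mechanism lets the Fermat--Torricelli point of three points in a normed space leave their plane; see \cite{D1994,BFS2002}. We need a version of it in which the chains do not overlap, and this is Lemma~\ref{lem:tripod}.

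Balanced graphs, and the method of solving modulo finitely many terms that are removed afterwards by flux, come from Kapouleas \cite{K1990}. The weighted analysis of necks follows Mazzeo--Pacard \cite{MP2001}. Those works use explicit rotational surfaces, which are not available for general $F$. We obtain the neck instead from a Green function of Hilbert's operator $\Lc$ on $\Sph$ \cite{H1912}, and we prove that it is embedded by counting nodal domains. Related uses of the Gauss map appear in \cite{R1976,I2024}. The same operator governs the linearized equation on both the Wulff shape and the neck. Finally, we prescribe the flux of every neck exactly, which makes all estimates uniform along the infinite tree.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the basic formulas and two linear lemmas. Section~\ref{sec:gluing} constructs the neck and proves Theorem~\ref{thm:gluing}. Section~\ref{sec:final} finds the three-legged configuration and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:ellipsoid}.

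\section{Preliminaries}\label{sec:prelim}

We write $u=O_*(|y|^a)$ if $|D^ku|\le C_k|y|^{a-k}$ for all $k\ge0$. Fix $\alpha\in(0,1)$. Given a metric and a weight $\omega>0$, we set
$$
 \|u\|_{k,\omega}:=\sup_x\omega(x)^{-1}\|u\|_{C^{k,\alpha}(B_1(x))}.
$$

\subsection{Graphs and flux}

Fix $\nu\in\Sph$ and put $e:=\xi(\nu)$ and $e^*:=\nu/F(\nu)$. Take a basis $b_1,b_2$ of $\nu^\perp$ with $\kappa:=\det(b_1,b_2,e)>0$, and let $(b^1,b^2,e^*)$ be the basis dual to $(b_1,b_2,e)$. The function
$$
 f(p):=F(e^*-p_ib^i),\qquad p\in\R^2,
$$
has $f(0)=1$ and $Df(0)=0$. By \eqref{eq:elliptic} we can choose $b_1,b_2$ so that $D^2f(0)=I$. The \emph{$\nu$-coordinates} $(y,h)$ with origin $o$ are defined by $x=o+y_ib_i+he$.

For a graph $h=h(y)$ with $N\cdot e>0$, the $b_i$-component of $\xi(N)$ is $-f_i(Dh)$. Hence
\begin{equation}\label{eq:graph}
 N\,dA=\kappa\,(e^*-\partial_ih\,b^i)\,dy,\qquad H_F=-\dv\bigl(Df(Dh)\bigr).
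\end{equation}
On $\partial W$ the map $d(\xi\circ N)$ is the identity. So, with origin $\xi(\nu)$, this surface is locally the graph of
\begin{equation}\label{eq:hW}
 h_W=-\tfrac12|y|^2+O_*(|y|^3),\qquad h_W\le0 .
\end{equation}

The \emph{flux} of an immersion $X$ across a closed curve $\gamma$ is
$$
 \Fl_\gamma(X):=\oint_\gamma(\xi(N)-X)\times dX .
$$
It is invariant under translations. Since $d(\xi(N)\times dX)=H_FN\,dA$ and $d(X\times dX)=2N\,dA$, every compact region $\Omega$ satisfies
\begin{equation}\label{eq:stokes}
 \Fl_{\partial\Omega}(X)=\int_\Omega(H_F-2)N\,dA .
\end{equation}

\subsection{Support functions}

Functions $q$ on $\Sph$ are extended to be homogeneous of degree one. Put $Q_q:=D^2q|_{n^\perp}=\nabla^2q+qI$, and let $\#$ denote the cofactor matrix. Define
$$
 \Lc q:=\tr(A^\#Q_q)=\dv(A^\#\nabla q)+(\tr A)\,q .
$$
The second equality holds because $Q_q^\#$ is divergence free for every smooth $q$, and $A=Q_F$. Where $Q_q$ is invertible, $n\mapsto Dq(n)$ is an immersion with normal $N=n$ and with Gauss curvature and anisotropic mean curvature
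\begin{equation}\label{eq:support}
 K=\frac1{\det Q_q},\qquad H_F=\frac{\Lc q}{\det Q_q}.
\end{equation}
Since $\Lc q=\det A\,\tr(A^{-1}Q_q)$, we have the pointwise implication
\begin{equation}\label{eq:saddle}
 \Lc q=0\quad\Longrightarrow\quad\det Q_q<0\ \text{ or }\ Q_q=0 .
\end{equation}

The next lemma is due to Hilbert \cite{H1912}. We recall its short proof.

\begin{lem}\label{lem:hilbert}
The kernel of $\Lc$ on $\Sph$ consists of the linear functions, and $\Lc$ has exactly one positive eigenvalue.
\end{lem}

\begin{proof}
The integral $\int q_1\tr(Q_{q_2}^\#Q_{q_3})$ is symmetric in $q_1,q_2,q_3$. Hence $\Lc q=0$ gives $0=\int q\Lc q=2\int F\det Q_q$. By \eqref{eq:saddle}, $Q_q\equiv0$, so $q$ is linear. The same holds along the segment joining $F$ to the Euclidean norm. Thus the number of positive eigenvalues equals that of $\Delta_{\Sph}+2$, which is one.
\end{proof}

For a closed curve $\gamma\subset\Sph$, set $\Phi_\gamma(q):=\oint_\gamma Dq\times d\xi$. We have $d(Dq\times d\xi)=(\Lc q)\,n\,dA$. So if $\gamma$ is the positively oriented boundary of a disc $D$, then
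\begin{equation}\label{eq:Phi}
 \Phi_\gamma(q)=\int_D(\Lc q)\,n\,dA .
\end{equation}
By mollification, this remains true for distributions $q$ that are of class $C^2$ near $\gamma$.

We shall linearize at two kinds of surfaces: $\partial W$, and $Dq$ with $\Lc q=0$ and $K<0$. Consider a variation $X$ with normal speed $\phi$. Since $H_F$ is constant on the surface, the tangential part of the variation affects neither $H_F$ nor the periods of the closed forms below. We may therefore compute with the support function $q+r\phi$ and differentiate at $r=0$. Using \eqref{eq:support} and an integration by parts along $\gamma$, we obtain
\begin{equation}\label{eq:linearize}
\begin{aligned}
 \dot H_F&=-|K|\,\Lc\phi&&\text{in both cases},\\
 \tfrac d{dr}\Fl_\gamma(X)&=-\Phi_\gamma(\phi)&&\text{on }\partial W,\\
 \tfrac d{dr}\textstyle\oint_\gamma\xi(N)\times dX&=\Phi_\gamma(\phi)&&\text{on }Dq.
\end{aligned}
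\end{equation}
On $Dq$ itself, $\oint_\gamma\xi(N)\times dX=\Phi_\gamma(q)$. On $\partial W$ all fluxes vanish.

Near $\nu$ we use the chart $g(p):=q(e^*-p_ib^i)$. The point $Dq$ has $\nu$-coordinates
\begin{equation}\label{eq:legendre}
 y=-Dg,\qquad h=g-p\cdot Dg .
\end{equation}
Moreover, $\Lc q$ is a smooth positive multiple of
$$
 \tr\bigl((D^2f)^\#D^2g\bigr)=\bigl(\delta_{ik}+O(|p|)\bigr)\partial_{ik}g .
$$
The usual expansion of a fundamental solution therefore shows that, if $\Lc q=\tau\delta_\nu$ near $\nu$ with $\tau>0$, then
\begin{equation}\label{eq:green}
 g=t\log|p|+\mathrm{const}+O_*(|p|^{1/2}).
\end{equation}
Here $t=t(\nu,\tau)>0$ does not depend on $q$.

\subsection{Two linear problems}

Let $\nu_1,\dots,\nu_k\in\Sph$ be distinct, and let $\gamma_i$ be the positively oriented boundaries of disjoint discs $D_i$ around them. Let $\sigma>0$ be a smooth function on the punctured sphere that, near each puncture, is comparable to $|p|$ and is $O_*(|p|)$. In the next lemma, norms are taken in the metric $\sigma^{-2}g_{\Sph}$.

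\begin{lem}\label{lem:sphere}
Let $1<\mu<2$. Given a function $u$ and vectors $P_1,\dots,P_{k-1}\in\R^3$, there is a function $\phi$ on the punctured sphere, depending linearly on these data, such that
$$
 \sigma^2\Lc\phi=u,\qquad \Phi_{\gamma_i}(\phi)=P_i\quad(i<k),
$$
and $\|\phi\|_{2,\sigma^{-\mu}}\le C(\|u\|_{0,\sigma^{-\mu}}+\sum_i|P_i|)$.
\end{lem}

\begin{proof}
Near a puncture, write $p=e^{-s+i\theta}$. Up to a positive factor, $\sigma^2\Lc$ becomes $\partial_s^2+\partial_\theta^2+O(e^{-s})$. Since $\mu\notin\mathbb Z$, the operator $\partial_s^2+\partial_\theta^2$ is invertible on the full cylinder in the weight $e^{\mu s}$. A Neumann series then solves the equation on a small punctured disc. We cut these local solutions off inside the discs $D_i$ and subtract them. This reduces the problem to the case in which $u$ vanishes on fixed neighborhoods of the punctures.

For $P\in\R^3$, let $T_{\nu,P}$ be the distribution $\varphi\mapsto P\cdot D\varphi(\nu)$. It has order one, and its pairing with the vector-valued function $n$ is $P$. We solve
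$$
 \Lc\phi=\sigma^{-2}u+\sum_{i=1}^kT_{\nu_i,P_i'}\qquad\text{on }\Sph .
$$
For $i<k$ we take $P_i':=P_i-\int_{D_i}\sigma^{-2}u\,n\,dA$. We choose $P_k'$ so that the right-hand side annihilates the linear functions. By Lemma~\ref{lem:hilbert} there is a unique solution orthogonal to the linear functions. Its singularities are at worst dipoles, so it is $O_*(|p|^{-1})$ at the punctures, and the estimate follows from $\mu>1$. The conditions on $\Phi_{\gamma_i}$ follow from \eqref{eq:Phi}.
\end{proof}

The second problem lives on the cylinder $z=e^{s+i\theta}$, where from now on $\Delta:=\partial_s^2+\partial_\theta^2=|z|^2\Delta_z$. For $t>0$, put
$$
 w_0(z):=-\tfrac12|z|^2-t\log|z|,\qquad
 \Jc:=\operatorname{span}\{1,\partial_{z_1}w_0,\partial_{z_2}w_0\}.
$$
Then $\Delta_zw_0=-2$. The space $\Jc$ is spanned by the harmonic functions $1$, $(e^s+te^{-s})\cos\theta$ and $(e^s+te^{-s})\sin\theta$. Fix a smooth $\chi(s)\in[0,1]$ with $\chi=0$ for $s\le-1$ and $\chi=1$ for $s\ge1$. Fix also a smooth $\beta(s)\ge0$, supported in $[-1,1]$ and not identically zero.

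\begin{lem}\label{lem:cylinder}
Let $\varpi:=e^{-3|s|/2}$. Given $u$, there are a function $\psi$ and elements $a,\lambda\in\Jc$, depending linearly on $u$, such that
$$
 \Delta(\psi+\chi a)+\beta\lambda=u,\qquad
 \|\psi\|_{2,\varpi}+|a|+|\lambda|\le C\|u\|_{0,\varpi}.
$$
\end{lem}

\begin{proof}
Let $\mathcal H:=\operatorname{span}\{1,s,e^{\pm s}\cos\theta,e^{\pm s}\sin\theta\}$. In the weight $\varpi$, the operator $\Delta$ has a bounded inverse on the annihilator of $\mathcal H$. Indeed, on Fourier modes of order at least two its Green kernel decays like $e^{-2|s|}$. The modes of order $0$ and $1$ are integrated from $s=-\infty$, and orthogonality to $\mathcal H$ gives their decay at $+\infty$.

Both $\Jc\times\Jc$ and $\mathcal H$ have dimension six. It therefore suffices to show that $\Delta(\chi a)+\beta\lambda$ annihilates $\mathcal H$ only when $a=\lambda=0$. For $h\in\mathcal H$,
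$$
 \int h\,\Delta(\chi a)\,ds\,d\theta=\oint(h\,\partial_sa-a\,\partial_sh)\,d\theta .
$$
The right-hand side is a nondegenerate skew form on $\mathcal H$, and it vanishes on $\Jc\times\Jc$. Testing with $h=\lambda$ gives $\int\beta\lambda^2=0$, so $\lambda=0$. Nondegeneracy then gives $a=0$.
\end{proof}

\section{Construction of the surfaces}\label{sec:gluing}

\subsection{The anisotropic catenoid}

Let $\nu\in\Sph$ and $\tau>0$. By Lemma~\ref{lem:hilbert}, there is a solution of
\begin{equation}\label{eq:G}
 \Lc G=\tau(\delta_\nu+\delta_{-\nu})\qquad\text{on }\Sph .
\end{equation}

\begin{prop}\label{prop:catenoid}
The map $DG$ is a proper embedding of $\Sph\setminus\{\pm\nu\}$, with $K<0$ and $H_F=0$. In $(\pm\nu)$-coordinates, the end with limit normal $\pm\nu$ is the graph, over the complement of a disc, of
\begin{equation}\label{eq:hC}
 h_C=-t(\pm\nu,\tau)\log|y|+\mathrm{const}+O_*(|y|^{-1/2}).
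\end{equation}
\end{prop}

\begin{proof}
Fix $x_0\in\R^3$ and let $u(n):=G(n)-x_0\cdot n$. Then $\Lc u=0$ away from $\pm\nu$, and $u\to-\infty$ at $\pm\nu$. The zero set of $u$ is therefore a compact subset of $\Sph\setminus\{\pm\nu\}$. It is a finite graph, in which $2m$ arcs meet at a zero of order $m$; see \cite{C1976}. We claim that
\begin{equation}\label{eq:nodal}
 \sum(m-1)\le1,
\end{equation}
where the sum runs over the zeros of $u$.

Suppose not. The sum is the number of edges minus the number of vertices, so Euler's formula gives at least four nodal domains. Two of them, $U_1$ and $U_2$, stay away from $\pm\nu$. The quadratic form
$$
 \int_{\Sph}\bigl((\tr A)\phi^2-A^\#\nabla\phi\cdot\nabla\phi\bigr)
$$
vanishes on the span of $u\mathbf 1_{U_1}$ and $u\mathbf 1_{U_2}$. This span contains some $\phi\ne0$ orthogonal to the first eigenfunction of $\Lc$. By Lemma~\ref{lem:hilbert}, $\phi$ is linear. But $\phi$ vanishes near $\nu$, a contradiction. This proves \eqref{eq:nodal}.

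If $DG(n_1)=DG(n_2)=x_0$ with $n_1\ne n_2$, then $u$ has two zeros of order at least two. If $\det Q_G(n_1)=0$, then $Q_G(n_1)=0$ by \eqref{eq:saddle}, and for $x_0=DG(n_1)$ the function $u$ has a zero of order at least three. Both possibilities violate \eqref{eq:nodal}. Hence $DG$ is an injective immersion, and $K<0$ and $H_F=0$ by \eqref{eq:support} and \eqref{eq:saddle}.

Finally, \eqref{eq:legendre} and \eqref{eq:green} give
$$
 y=-t\frac p{|p|^2}+O_*(|p|^{-1/2}),\qquad h=t\log|p|+\mathrm{const}+O_*(|p|^{1/2}).
$$
Thus $p\mapsto y$ maps a small punctured disc diffeomorphically onto a neighborhood of infinity. This gives \eqref{eq:hC} and properness.
\end{proof}

\subsection{The approximate solution}

Fix a balanced configuration. For an ordered pair $j=(v,v')$ of adjacent vertices, write $\nu_j$ and $\tau_j$ for its normal and weight, and put $t_j:=t(\nu_j,\tau_j)$.

To each vertex $v$ we attach a \emph{bead}. It is a copy of $\partial W$ punctured at the points $\xi(\nu_j)$, $j=(v,v')$, which are distinct by (T2). By (T1), there is a function $\Gamma_v$ with
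$$
 \Lc\Gamma_v=\sum_{j=(v,v')}\tau_j\delta_{\nu_j}.
$$
To each edge we attach a \emph{neck}. It is the surface $\eps DG$, where $G$ solves \eqref{eq:G} with the data of the edge. Beads and necks are called \emph{pieces}, and each piece is identified with a punctured sphere by its Gauss map. By (T3), only finitely many different pieces occur. All constants below are therefore independent of $\eps$ and of the position in the tree.

Fix $r_0>0$ so small that the graphs of $h_W$ over $|y|\le2r_0$ are defined and disjoint on each bead. We also require that $h_C$ be defined, with $h_C\le-1$, for $|y|\ge1/(2r_0)$. The \emph{core} of a bead is what remains after deleting the graphs over $|y|<r_0$. The core of a neck is what remains after deleting the graphs over $|y|>\eps/r_0$. For each $j=(v,v')$, join the core of the bead $v$ to the core of the neck $vv'$ by the annulus
$$
 \Ac_j:=\{\eps/r_0\le|y|\le r_0\},\qquad z:=y/\sqrt\eps=e^{s+i\theta},
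$$
using $\nu_j$-coordinates. The resulting surface $M$ is the boundary of a tubular neighborhood of $T$. On $\Ac_j$ we use $w_0$ and $\Jc=\Jc_j$ with $t=t_j$.

On each bead and each unscaled catenoid, choose a smooth vector field $V$ with $V\cdot N>0$ that equals $\xi(\nu_j)$ on the graphs just described. Choose also a smooth function $\rho>0$ that equals $|y|$ on these graphs, and rescale it by $\eps$ on the necks. Then $V$ and $\rho$ are defined on $M$. Put $\sigma:=\rho$ on beads and $\sigma:=\eps/\rho$ on necks. On $M$ we use the first formula for $s\ge0$ and the second for $s\le0$, so that $\sigma=\sqrt\eps\,e^{|s|}$ on $\Ac_j$. Our weight is
$$
 \omega:=\eps^{7/4}\sigma^{-3/2}.
$$
It satisfies
\begin{equation}\label{eq:weight}
 \omega=\eps e^{-3|s|/2}\ \text{ on }\Ac_j,\qquad \omega\le C\sqrt\eps\,\rho\ \text{ on }M.
\end{equation}

We now define an immersion $X_0$ of $M$. On a neck core it is $\eps DG$. On a bead core it is $\xi+\psi_vV$, where $\psi_v:=-\eps\Gamma_v/(V\cdot N)$. Near $\xi(\nu_j)$, the function $\psi_v$ equals $-\eps g(Dh_W(y))$, where $g$ is $\Gamma_v$ in the chart. So \eqref{eq:hW} and \eqref{eq:green} give
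$$
 \psi_v=-\eps\bigl(t_j\log|y|+\mathrm{const}+O_*(|y|^{1/2})\bigr).
$$
On $\Ac_j$, with the origin of the neck as origin, $X_0$ is the graph of $h_0:=\chi h^++(1-\chi)h^-$, where
$$
 h^+:=h_W+\psi_v+k_j,\qquad
 h^-:=\eps h_C(y/\eps)-\tfrac12\eta(r_0|y|/\eps)|y|^2 .
$$
The cutoff $\eta\in[0,1]$ vanishes on $[0,2]$ and equals $1$ on $[3,\infty)$. The constant $k_j=\eps t_j\log\eps+O(\eps)$ is chosen so that the constant terms in the expansions of $h^+$ and $h^-$ agree. Then
\begin{equation}\label{eq:match}
 h_0/\eps=w_0+\mathrm{const}+O(\eps^{1/4})\qquad\text{in every $C^m$ on }\{|s|\le2\}.
\end{equation}
Since $T$ is a tree, the pieces can be translated so that these definitions fit together. Norms on $M$ are taken in the metric induced by $X_0$, multiplied by $\rho^{-2}$.

Our unknown is $U=(\psi,(a_j),(\lambda_j))$, where $\psi$ is a function on $M$ and $a_j,\lambda_j\in\Jc_j$. Write $a_j=a_j^0-a_j'\cdot D_zw_0$, with $a_j^0\in\R$ and $a_j'\in\R^2$. Let $\mathbf a_j$ be the vector with $\nu_j$-coordinates $(\sqrt\eps\,a_j',\eps a_j^0)$. Define $X_U$ to be $X_0+\psi V$ on the cores and
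$$
 X_0+\psi V+\chi\mathbf a_j\qquad\text{on }\Ac_j .
$$
Once more we translate the pieces so that they fit.

Orient both boundary circles of each $\Ac_j$ counterclockwise in $y$. In the chart, the Gauss map is $p\approx-y$ on a bead and $p\approx-\eps t_jy/|y|^2$ on a neck. So the Gauss images of both circles run positively around $\nu_j$. Let $\mathcal C$ be the set of all these circles, with one boundary circle of each core left out. For $\gamma\subset\partial\Ac_j$ put $P_\gamma^0:=\eps\tau_j\nu_j$. We shall solve $\Fc(U)=0$, where
$$
 \Fc(U):=\Bigl(\rho^2\bigl(2-H_F(X_U)\bigr)+\eps\sum_j\beta\lambda_j,\ \
 \bigl(\Fl_\gamma(X_U)-P^0_\gamma\bigr)_{\gamma\in\mathcal C}\Bigr).
$$
The norms on the domain and the target are
$$
 \|U\|:=\|\psi\|_{2,\omega}+\sup_j(|a_j|+|\lambda_j|),\qquad
 \|(u,P)\|:=\|u\|_{0,\omega}+\eps^{-7/4}\sup_\gamma|P_\gamma| .
$$
Let $L\psi:=-\rho^2\frac d{dr}\big|_{r=0}H_F(X_0+r\psi V)$.

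\begin{lem}\label{lem:nonlinear}
For small $\eps$, we have $\|\Fc(0)\|\le C\eps^{1/4}$, and $\|D^2\Fc\|\le C$ on a ball of fixed radius. Up to an operator of norm $O(\eps^{1/4})$, the derivative $D\Fc(0)$ equals
\begin{equation}\label{eq:model}
 U\longmapsto\Bigl(L\psi+\eps\sum_j\bigl(\Delta(\chi a_j)+\beta\lambda_j\bigr),\ \
 \bigl(\mp\Phi_\gamma(\psi\,V\cdot N)\bigr)_{\gamma\in\mathcal C}\Bigr).
\end{equation}
Here $N$ is the normal of the unperturbed piece whose core is bounded by $\gamma$, and the sign is $-$ for beads and $+$ for necks.
\end{lem}

\begin{proof}
The pointwise bounds below also hold for derivatives at the scale $\rho$.

\medskip
\noindent{\bf Step 1: The error in the equation.}
On the bead side, $\psi_v$ solves the linearized equation by \eqref{eq:linearize}, so the error is quadratic in $\psi_v$. On a bead core it is $O(\eps^2)$. On $\{s\ge1\}$, formula \eqref{eq:graph} gives
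$$
 |H_F-2|\le C\bigl(|D\psi_v||D^2\psi_v|+|D\psi_v|^2\bigr)\le C\eps^2\rho^{-3}.
$$
On the neck side, $H_F=O(1)$ on the core and on $\{|y|\le3\eps/r_0\}$. On the rest of $\{s\le-1\}$, put $h_1:=\eps h_C(y/\eps)$. Since $f_{ik}(Dh_1)\partial_{ik}h_1=0$,
$$
 H_F=f_{ii}(Dh_0)-\bigl(f_{ik}(Dh_0)-f_{ik}(Dh_1)\bigr)\partial_{ik}h_1=2+O(\eps/\rho).
$$
In all these regions,
$$
 \rho^2|H_F-2|\le C\eps^2/\sigma\le C\eps^{1/4}\omega .
$$
On $\{|s|\le1\}$, \eqref{eq:match} gives $H_F-2=O(\eps^{1/4})$. There $\rho^2$ and $\omega$ are both comparable to $\eps$, so the same bound by $C\eps^{1/4}\omega$ holds.

\medskip
\noindent{\bf Step 2: Derivatives of the equation.}
After division by $\rho$, the immersion $X_0$ has uniformly bounded geometry. So, away from $\{|s|\le1\}$, $\rho H_F(X_U)$ is a smooth function of the $2$-jet of $\psi/\rho$ with uniform bounds. The second derivative of $\rho^2H_F$ is then $O(\omega^2/\rho)$, which is $O(\sqrt\eps\,\omega)$ by \eqref{eq:weight}.

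On $\{|s|\le2\}$, use the coordinates $(y/\sqrt\eps,h/\eps)$, and put $w:=(h_0+\psi)/\eps$. The immersion is $z\mapsto(z+\chi a_j',\,w+\chi a_j^0)$. For $|a_j|$ small it parametrizes the graph of a function $\tilde w$, and
$$
 H_F=-f_{ik}(\sqrt\eps\,D\tilde w)\,\partial_{ik}\tilde w .
$$
Evaluated at $z+\chi a_j'$, this is a smooth function of $(\sqrt\eps,z,a_j,Dw,D^2w)$. This bounds the second derivative. At $\sqrt\eps=0$ and $w=w_0$, the variation of $\tilde w$ produced by $a_j$ is $\chi a_j$, so that of $H_F$ is $-\Delta_z(\chi a_j)$. Together with \eqref{eq:match}, this gives the first component of \eqref{eq:model}.

\medskip
\noindent{\bf Step 3: The fluxes.}
They do not depend on $a_j$ or $\lambda_j$, and $\omega$ is comparable to $\eps^{7/4}$ near $\gamma$. On a bead, \eqref{eq:Phi} and \eqref{eq:linearize} give
$$
 \Fl_\gamma(X_0)=\eps\Phi_\gamma(\Gamma_v)+O(\eps^2)=P_\gamma^0+O(\eps^2).
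$$
The first derivative in $\psi$ is $-\Phi_\gamma(\psi V\cdot N)$ up to an operator of size $O(\eps)$, and the second derivative is bounded.

On a neck, write $X_U=\eps\hat X$ near $\gamma$, with $\hat X=DG+\eps^{-1}\psi V$. Then
$$
 \Fl_\gamma(X_U)=\eps\oint_\gamma\xi(N)\times d\hat X-\eps^2\oint_\gamma\hat X\times d\hat X .
$$
At $\psi=0$ this is $\eps\Phi_\gamma(G)+O(\eps^2)=P^0_\gamma+O(\eps^2)$. The first derivative is $\Phi_\gamma(\psi V\cdot N)$ up to an operator of size $O(\eps)$, and the second is $O(\eps^{-1})$. In our norms, the flux errors are thus $O(\eps^{1/4})$ and the second derivatives are $O(\eps^{3/4})$.
\end{proof}

\subsection{The linearized problem}

We compare $L$ with two model operators. The errors are measured locally, as operators from $C^{2,\alpha}$ to $C^{0,\alpha}$. On $\Ac_j$ we have $L\psi=\rho^2\dv(D^2f(Dh_0)D\psi)$ and $Dh_0=O(\rho+\eps/\rho)$. Hence
\begin{equation}\label{eq:L-cyl}
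 L=\Delta+O(\sigma)\qquad\text{on }\Ac_j .
\end{equation}

For a piece $\Pc$, let $M_\Pc\subset M$ consist of its core and the adjoining parts of the annuli. These parts are $\{s\ge-2\}$ for a bead and $\{s\le2\}$ for a neck. On $M_\Pc$, the differential of $X_0$ and its derivatives at the scale $\rho$ differ from those of $\Pc$ by $O(\eps/\rho)$ for a bead and by $O(\rho)$ for a neck. By \eqref{eq:linearize},
\begin{equation}\label{eq:L-piece}
 L=L_\Pc+O(\sqrt\eps)\quad\text{on }M_\Pc,\qquad
 L_\Pc\psi:=\rho^2|K|\,\Lc(\psi\,V\cdot N).
\end{equation}
On the punctured sphere, the functions $\rho^2|K|/\sigma^2$ and $V\cdot N$ do not depend on $\eps$. They are bounded above and below, and their derivatives in the metric $\sigma^{-2}g_{\Sph}$ are bounded. For necks this follows from \eqref{eq:hC}, which shows that $|K|$ is comparable to $|y|^{-4}$ on the unscaled catenoid. For the same reason, the H\"older norms of this metric are uniformly equivalent to those of $M$ on $M_\Pc$. Thus Lemma~\ref{lem:sphere} applies to $L_\Pc$.

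\begin{prop}\label{prop:inverse}
For small $\eps$, the operator $D\Fc(0)$ has a right inverse of norm at most $C$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nonlinear} and a Neumann series, it is enough to find a uniformly bounded linear map that is a right inverse of \eqref{eq:model} up to an error $O(\eps^{1/8})$. Let $\|(u,P)\|\le1$.

\medskip
\noindent{\bf Step 1: The annuli.}
Let $\zeta$ be a cutoff on $\Ac_j$ that vanishes near $\partial\Ac_j$ and equals $1$ at $s$-distance at least $1$ from $\partial\Ac_j$. By \eqref{eq:weight} and Lemma~\ref{lem:cylinder}, we can solve
$$
 \Delta\psi_j+\eps\bigl(\Delta(\chi a_j)+\beta\lambda_j\bigr)=\zeta u
$$
with $\|\psi_j\|_{2,\omega}+|a_j|+|\lambda_j|\le C$. The function $\sum_j\zeta\psi_j$ does not contribute to the flux conditions. Let
$$
 u':=u-\sum_j\bigl[L(\zeta\psi_j)+\eps\Delta(\chi a_j)+\eps\beta\lambda_j\bigr].
$$
Where $\zeta=1$, we have $u'=(\Delta-L)\psi_j$, and \eqref{eq:L-cyl} applies. Everywhere else, $\sigma$ is bounded below. Therefore
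$$
 \|u'\|_{0,\sigma\omega}\le C,\qquad\text{where}\quad\sigma\omega=\eps^{7/4}\sigma^{-1/2}.
$$

\medskip
\noindent{\bf Step 2: The pieces.}
Using $\chi$ and $1-\chi$ on the annuli, split $u'=\sum_\Pc u'_\Pc$, with $u_\Pc'$ supported in $M_\Pc$. Extend $u_\Pc'$ by zero to $\Pc$. Lemma~\ref{lem:sphere}, with $\mu=5/4$, gives $\psi_\Pc$ such that
$$
 L_\Pc\psi_\Pc=u'_\Pc,\qquad
 \mp\Phi_\gamma(\psi_\Pc V\cdot N)=P_\gamma,\qquad
 \|\psi_\Pc\|_{2,\sigma^{-5/4}}\le C\eps^{7/4}.
$$
The middle condition is imposed for those $\gamma\in\mathcal C$ that bound the core of $\Pc$. In particular, $\psi_\Pc$ is of size $O(\sigma^{1/4}\omega)$ on $M_\Pc$.

Let $\zeta_\Pc$ be a cutoff supported in $M_\Pc$. It equals $1$ except on the last unit interval in $s$ of each adjoining annulus. Set
$$
 \psi:=\sum_j\zeta\psi_j+\sum_\Pc\zeta_\Pc\psi_\Pc .
$$
Then $\|\psi\|_{2,\omega}\le C$, and the flux components of \eqref{eq:model} are exactly $P_\gamma$. Two errors remain in the first component. The first comes from $L-L_\Pc$ and has norm $O(\sqrt\eps)$ by \eqref{eq:L-piece}. The second comes from the derivatives of $\zeta_\Pc$. It is supported where $\sigma$ is comparable to $\sqrt\eps$, so it has norm $O(\eps^{1/8})$.
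\end{proof}

\subsection{Completion of the construction}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Let $R$ be the right inverse in Proposition~\ref{prop:inverse}. By Lemma~\ref{lem:nonlinear}, the map $Y\mapsto Y-\Fc(RY)$ is a contraction of a ball of radius $C\eps^{1/4}$ into itself. This gives $U$ with
$$
 \Fc(U)=0,\qquad\|U\|\le C\eps^{1/4}.
$$
Write $X:=X_U$.

\medskip
\noindent{\bf Step 1: The terms $\lambda_j$ vanish.}
On each core, $H_F=2$. The boundary circles of a core are either all positively or all negatively oriented with respect to it. By \eqref{eq:stokes}, their fluxes add up to zero. The vectors $P_\gamma^0$ also add up to zero, by (T1) for a bead and by $\nu_{v'v}=-\nu_{vv'}$ for a neck. So $\Fl_\gamma(X)=P_\gamma^0$ on the omitted circle as well.

The two boundary circles of $\Ac_j$ thus have the same flux, and \eqref{eq:stokes} gives
$$
 \int_{\Ac_j}(H_F-2)N\,dA=0,\qquad\text{where}\quad H_F-2=|z|^{-2}\beta\lambda_j .
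$$
We take components by means of \eqref{eq:graph}, and use \eqref{eq:match} and $\|U\|\le C\eps^{1/4}$. This yields
$$
 \int\beta\lambda_j\,\bigl[(1,D_zw_0)+O(\eps^{1/4})\bigr]\,ds\,d\theta=0 .
$$
Since $\lambda_j$ is a linear combination of the entries of $(1,D_zw_0)$, we obtain $\int\beta\lambda_j^2\le C\eps^{1/4}|\lambda_j|^2$. Hence $\lambda_j=0$ for small $\eps$. Thus $H_F=2$ everywhere, and the surface is smooth by elliptic regularity.

\medskip
\noindent{\bf Step 2: Position of the beads.}
Let $\tilde c_v+W$ be the translate of $W$ on which the core of $v$ is built. Let $o$ be the origin of the neck $vv'$, and let $j=(v,v')$. Then
$$
 \tilde c_v+\xi(\nu_j)=o+k_j\xi(\nu_j)+\mathbf a_j=o+O(\eps^{3/4}).
$$
The same formula for $v'$ proves \eqref{eq:drift}. With (T2), it follows for small $\eps$ that
\begin{equation}\label{eq:separated}
 \|\tilde c_{v'}-\tilde c_v\|\ge1+\tfrac\vartheta2\dist_T(v,v')
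 \qquad\text{if }\dist_T(v,v')\ge2 .
\end{equation}

Let $M_v$ be the union of the core of $v$ and its annuli. As $\eps\to0$, the following hold uniformly over the tree.
\begin{itemize}
\item The set $X(M_v)-\tilde c_v$ tends to $\partial W$ in the Hausdorff distance. The convergence is $C^1$ away from the punctures.
\item On a neck and its two annuli, $(X-o)/\eps$ tends to the catenoid in $C^1$ on compact sets.
\item Each $X(\Ac_j)$ is a graph, on which $|X-o|$ is comparable to $|y|$.
\end{itemize}
This proves the assertion about the Hausdorff distance. By \eqref{eq:separated}, $X$ is proper.

\medskip
\noindent{\bf Step 3: Embeddedness.}
If $v\ne v'$ are not adjacent, then $X(M_v)$ and $X(M_{v'})$ are disjoint by \eqref{eq:separated}. A neck core is close to both beads of its edge, and every other vertex is non-adjacent to one of these two. Hence a neck core meets no other $X(M_v)$ and no other neck core.

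Let $j=(v,v')$ be an adjacent pair. On $\Ac_j$ we have $h^-\le-\eps$. For $s\ge-1$ we also have
$$
 h^+\le-\eps t_j\log(|y|/\eps)+C\eps\le-\eps .
$$
The perturbation changes the height by $O(\eps^{5/4})$. So $\nu_j\cdot(X-o)<0$ on $\Ac_j$. The same inequality holds on the rest of $M_v$, by the strict convexity of $W$. The opposite inequality holds on $M_{v'}$, so $X(M_v)$ and $X(M_{v'})$ are disjoint.

It remains to exclude a double point in the union of $M_v$ and an adjacent neck core. Suppose there is one along a sequence $\eps\to0$, and let $d$ be its distance to the nearest neck origin. If $d$ stays bounded below, we contradict the embeddedness of $\partial W$. If $d=O(\eps)$, we contradict Proposition~\ref{prop:catenoid}. Otherwise, along a subsequence, $\eps\ll d\ll1$. Then both preimages lie in one annulus $\Ac_j$, whose image is a graph. This is again impossible. Hence $\Sigma_\eps:=X(M)$ is embedded.
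\end{proof}

\section{Proof of the failure of the height estimate}\label{sec:final}

\subsection{A balanced tripod}

\begin{lem}\label{lem:tripod}
Let $\ell$ and $E$ be as in Theorem~\ref{thm:main}. There are linearly independent points $x_1,x_2,x_3\in\partial B$, with $\ell(x_k)>0$, and numbers $\tau_k,\vartheta>0$ such that
$$
 \sum_{k=1}^3\tau_k\nu(x_k)=0,\qquad
 \|ix_k-jx_l\|\ge1+\vartheta(i+j)\quad(k\ne l,\ \ i,j\ge1).
$$
\end{lem}

\begin{proof}
Consider the condition
\begin{equation}\label{eq:apart}
 \|ix_k-jx_l\|>1\qquad\text{for all $k\ne l$ and all real }i,j\ge1 .
\end{equation}
For pairwise linearly independent vectors, $\|ix_k-jx_l\|\ge c(i+j)$ locally uniformly, so only bounded $i,j$ matter. Among such triples, \eqref{eq:apart} is therefore an open condition, and it implies the inequality in the lemma for some $\vartheta>0$.

Let $S:=E\cap\partial B$. Let $\mathcal U\subset S^3$ be the open set of triples that satisfy \eqref{eq:apart} and span a triangle with $0$ in its interior relative to $E$.

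\medskip
\noindent{\bf Step 1: A loop in $\mathcal U$.}
Orient $E$ and let $x_1\in S$. Along the half of $S$ to the left of $x_1$, the quantity $\|x_1+x\|$ goes from $2$ to $0$. So this half contains a point $x_2$ with $x_3:=-x_1-x_2\in S$. The points $x_2$ and $x_3$ lie on opposite sides of $\R x_1$, and both belong to $S\cap(S-x_1)$. Two distinct translates of a strictly convex curve meet at most twice. Hence $x_2$ is unique and depends continuously on $x_1$.

If $\{k,l,m\}=\{1,2,3\}$, then strict convexity gives
$$
 \|ix_k-jx_l\|=\|(i+j)x_k+jx_m\|>(i+j)-j\ge1 .
$$
These triples thus form a loop in $\mathcal U$, which is invariant under $x\mapsto-x$. Let $\mathcal U_0$ be the component of $\mathcal U$ that contains the loop. Then $\mathcal U_0=-\mathcal U_0$.

\medskip
\noindent{\bf Step 2: A determinant changes sign.}
Put
$$
 \mathcal D(x_1,x_2,x_3):=\det\bigl(\nu(x_1),\nu(x_2),\nu(x_3)\bigr).
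$$
Suppose that $\mathcal D\equiv0$ on $\mathcal U_0$. Take a triple on the loop, fix $x_2$ and $x_3$, and vary $x_1$. We find that every point of $S$ lies in an arc whose normals belong to one plane. The normals along an arc span that plane, so the plane is locally constant, hence constant.

There is then a vector $m\ne0$ with $m\cdot\nu(x)=0$ for all $x\in S$. Since $x\cdot\nu(x)>0$, we have $m\notin E$. By convexity, $\|x+rm\|\ge1$ for $x\in S$ and $r\in\R$. The projection onto $E$ along $m$ thus has norm one, contrary to the hypothesis.

So $\mathcal D(x)\ne0$ for some $x\in\mathcal U_0$. As $\mathcal D(-x)=-\mathcal D(x)$, there is a path in $\mathcal U_0$ at whose endpoints $\mathcal D$ has opposite signs.

\medskip
\noindent{\bf Step 3: Leaving the plane.}
For a triple in $\mathcal U$, the restrictions to $E$ of the three functionals $\nu(x_k)$ positively span $E^*$. Otherwise some $0\ne u\in E$ would satisfy $u\cdot\nu(x_k)\ge0$ for all $k$. But $\{x\in S:u\cdot\nu(x)\ge0\}$ is an arc with antipodal endpoints, so $0$ would not be interior to the triangle.

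Fix $m$ with $\ell(m)=1$. For small $r>0$, replace each point $x_k$ along the path by
$$
 x_k^r:=\frac{x_k+rm}{\|x_k+rm\|}.
$$
By compactness, \eqref{eq:apart} and the positive spanning property persist along the new path, and $\mathcal D$ still changes sign. At a zero of $\mathcal D$ there is a nontrivial relation $\sum_k\tau_k\nu(x_k^r)=0$. Restricting it to $E$, we see that the $\tau_k$ are nonzero and have the same sign, which we take to be positive.

Clearly $\ell(x_k^r)>0$. Finally, $\sum_k\alpha_k(x_k+rm)=0$ implies $\sum_k\alpha_k=0$ and $\sum_k\alpha_kx_k=0$. Since the triangle is nondegenerate, all $\alpha_k$ vanish. So the $x_k^r$ are linearly independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and the characterization of ellipsoids}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $x_k$ and $\tau_k$ from Lemma~\ref{lem:tripod}. Let $T$ consist of three rays with a common vertex. Place the common vertex at $0$ and the $i$-th vertex of the $k$-th ray at $ix_k$. Give every edge of the $k$-th ray the weight $\tau_k$.

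Condition (T1) holds at $0$ by the lemma, and at the other vertices because $\nu(-x_k)=-\nu(x_k)$. Condition (T2) holds between different rays by the lemma, and along one ray with $\vartheta=1/2$. Condition (T3) is clear. Theorem~\ref{thm:gluing} therefore gives a properly embedded sphere with three punctures $\Sigma:=\Sigma_\eps$.

Translate $\Sigma$ so that the central bead is at the origin. By \eqref{eq:drift}, the other beads are at
\begin{equation}\label{eq:legs}
 \tilde c_{k,i}=i\bigl(x_k+O(\eps^{3/4})\bigr).
\end{equation}
Since $\ell(x_k)>0$ and $\Sigma$ stays within a bounded distance of these points, (a) holds for small $\eps$.

If a linear functional $\ell'$ of length one is bounded on $\Sigma$, then \eqref{eq:legs} gives $|\ell'(x_k)|\le C\eps^{3/4}$ for $k=1,2,3$. For small $\eps$ this contradicts the linear independence of the $x_k$. This proves (b).

By (a), $\ell|_\Sigma$ is proper and bounded below. Fix $x_*\in\Sigma$, and let $r>\ell(x_*)$ be a regular value. The component of $\Sigma\cap\{\ell\le r\}$ through $x_*$ is compact. Its boundary is nonempty and lies in $\{\ell=r\}$. Its height is at least $(r-\ell(x_*))/|\ell|$, which tends to infinity with $r$. This proves (c).
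\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ellipsoid}]
The map $\xi\circ N$ sends a point of a surface to the point of $\partial W$ with the same oriented tangent plane. So $H_F$ is unchanged when one linear map is applied to both $W$ and the surface. If $W$ is an ellipsoid, we may therefore assume that it is the unit ball. Then (ii) and (iii) are the theorems of Meeks \cite{M1988} recalled in the introduction.

Next, (ii) implies (iv). On a closed convex cone containing no line, some linear functional is proper and bounded below. A noncompact surface in such a cone would then contain compact pieces of arbitrarily large height, as in the proof of (c).

Conversely, suppose that $B=W-W$ is not an ellipsoid. By the Blaschke--Kakutani theorem, some plane $E$ is not the range of a projection of norm one. Let $\Sigma$ be the surface given by Theorem~\ref{thm:main}. It violates (ii) by (c), and (iii) by (b). By (a), it lies in a translate of the cone $\{\ell(x)\ge c'|x|\}$ for small $c'>0$, so it violates (iv). When $F$ is even, $B=2W$, and the equivalence follows.
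\end{proof}

\end{document}
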